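# On relaxation in the Neumann system with many degrees of freedom and the spectrum on an interval or a homogeneous set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neumann system describes a particle on a sphere in a quadratic potential. With a random potential it is the Hamiltonian dynamics of the spherical Sherrington–Kirkpatrick model. Cugliandolo and her collaborators predicted that after a quench a large system of this kind relaxes to a generalized Gibbs state. Does it relax? Does the answer depend on how time is compared with the number of degrees of freedom?

We prove relaxation to an explicit state of maximal entropy when the spectrum of the potential fills an interval and the integrals of motion satisfy one nondegeneracy condition. No smallness or smoothness is assumed. The finite system is close to this state during most of every long time interval, whatever its length compared with the dimension. This proves the predicted phase diagram of the spin glass. When the spectrum is a system of intervals or a homogeneous Cantor set, the equilibrium is replaced by a torus of almost periodic motions.

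## Main results

A large integrable system is expected to forget everything about its initial state except the integrals of motion. For the Neumann system this question was studied in [5], [1], [2]; see also [9]. These papers compute the generalized Gibbs state by a saddle point method, find four dynamical phases, and compare the result with numerical solutions. To our knowledge, convergence has not been proved for any nontrivial quench. In finite dimension, generic time averages are averages over a Liouville torus [17], but this does not say what happens as the dimension grows.

Here we prove convergence. The link between the Neumann system and the Schrödinger equation is classical, see Moser [14] and Deift–Lund–Trubowitz [6]. We show that the integrals of motion bound the reflection coefficient of this equation, and that the reflectionless states are exactly those of maximal entropy. The theorems of Denisov [7] and Remling [15] then describe every orbit on a compactified level set of the integrals. Since every orbit is covered, we can return to finite systems with no restriction on time.

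The idea that isolated zeros of a Lax determinant count the surviving frequencies appears, without proof, in [18] for the BCS model. See [8] for a related analysis of the $O(n)$ model.

Let $\Lambda$ be a bounded self-adjoint operator in a real Hilbert space. The Neumann system is
$$
\ddot u=(V(t)-\Lambda)u,\qquad V=\langle\Lambda u,u\rangle-\|\dot u\|^2,\qquad \|u\|=1,\quad\langle u,\dot u\rangle=0. \tag{0.1}
$$
Its *state* is the matrix measure
$$
M=\begin{bmatrix}A&B\\B&C\end{bmatrix},\qquad
\int f\,dM=\begin{bmatrix}\langle f(\Lambda)u,u\rangle&\langle f(\Lambda)u,\dot u\rangle\\ \langle f(\Lambda)u,\dot u\rangle&\langle f(\Lambda)\dot u,\dot u\rangle\end{bmatrix}. \tag{0.2}
$$
For a compact $K\subset\mathbb R$, let $\mathcal M(K)$ be the set of all finite real nonnegative $2\times2$ matrix measures on $K$ with $\int dA=1$ and $\int dB=0$. Convergence of states is weak convergence, $d$ is a bounded metric for it, and $M'$ is the density of the absolutely continuous part of $M$.

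Equation (0.1) defines a flow $M\mapsto M_t$ on $\mathcal M(K)$. This flow contains the finite systems and their limits as the dimension grows. It also contains the "soft" model of [2], for which the Hilbert space consists of random vectors.

Put
$$
L(z)=\begin{bmatrix}a&b\\b&c\end{bmatrix}(z)=\int\frac{dM(x)}{x-z}-\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad D(z)=\det L(z). \tag{0.3}
$$
The function $D$ is conserved. If $\Lambda$ is a matrix with simple eigenvalues $x_j$, and $u_j$ are the coordinates in its eigenbasis, then
$$
D(z)=\sum_j\frac{F_j}{z-x_j},\qquad F_j=u_j^2+\sum_{k\ne j}\frac{(u_j\dot u_k-u_k\dot u_j)^2}{x_j-x_k}. \tag{0.4}
$$
The $F_j$ are Uhlenbeck's integrals. We write $\mathcal M_D$ for the set of states in $\mathcal M(K)$ with a given $D$.

In the upper half-plane $\mathbb C_+$ the function $D$ omits $[0,\infty)$. So we may set
$$
\Delta=\sqrt{-D},\qquad E=K\cup\{x\in\mathbb R\setminus K:\ D(x)\ge0\},\qquad x_0=\min E, \tag{0.5}
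$$
with the principal root. Our nondegeneracy condition is
$$
D(x+i0)\notin(-\infty,0]\quad\text{for almost every }x\in K. \tag{0.6}
$$
It holds, for instance, if the density of the integrals, $-\pi^{-1}\operatorname{Im}D(x+i0)$, is nonzero almost everywhere on $K$.

We begin with an interval $K$. In this case $E=[x_0,\infty)$. The point $x_0$ is the zero of $D$ to the left of $K$ if there is one, and is $\min K$ otherwise.

**Theorem 0.1.** *Let $K$ be an interval, and let $M\in\mathcal M(K)$ satisfy (0.6). Then the relations*
$$
\int\frac{dA_*(x)}{x-z}=\frac{\Delta(z)}{\sqrt{x_0-z}},\qquad B_*=0,\qquad dC_*=(x-x_0)\,dA_* \tag{0.7}
$$
*define a state $M_*\in\mathcal M_D$, and the following statements hold.*

1. *$M_t\to M_*$ and $V(t)\to x_0$ as $t\to\pm\infty$.*
2. *The mode energies $\mathcal E_t(x)=\frac12\{C_t'(x)+(x-x_0)A_t'(x)\}$ converge to $C_*'(x)$ in Lebesgue measure on $K$. They converge in $L^1$ if $C_*$ is absolutely continuous.*
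3. *Every $\tilde M\in\mathcal M_D$ satisfies $\det\tilde M'\le\det M_*'$ almost everywhere. Equality holds almost everywhere only for $\tilde M=M_*$.*

*Remark 0.1.* Up to a term independent of the state, $\frac12\log\det M'(x)$ is the Gaussian entropy of a mode at $x$. So $M_*$ maximizes the entropy of all modes simultaneously, subject to all the integrals. In this sense it is the generalized Gibbs state.

Let $\nu$ be an absolutely continuous density of states. Suppose that $dC_*=T\,d\nu$ and that the integrals have density $F\nu'$. By (0.7), $D=c_*^2/(z-x_0)$, and the imaginary part of this identity reads
$$
F(x)=\frac{2T(x)}{x-x_0}\Big(1-\text{p.v.}\!\int\frac{T(y)\,d\nu(y)}{y-x}\Big).
$$
This is the equation for the mode temperatures in [1], [2].

A finite system is recurrent, so it cannot converge to an equilibrium other than its initial state. What remains of Theorem 0.1 for it? We consider states $M^N$ such that
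$$
\max_{x\in\operatorname{supp}M^N}\operatorname{dist}(x,K)\to0,\qquad D^N\to D\ \text{ locally uniformly in }\mathbb C\setminus K. \tag{0.8}
$$
The states themselves need not converge.

**Theorem 0.2.** *Let $K$ and $D$ be as in Theorem 0.1, and let (0.8) hold. Then*
$$
\frac1{|I_N|}\int_{I_N}d(M^N_t,M_*)\,dt\to0
$$
*for every sequence of time intervals $I_N$ with $|I_N|\to\infty$.*

In particular, for time averages the limits of large dimension and long time commute.

**Corollary 0.1.** *Let $K$ and $D$ be as in Theorem 0.1. Let $M^N$ be random states whose laws are invariant under the flow. If (0.8) holds in probability, then $M^N\to M_*$ in probability.*

This covers the generalized microcanonical ensemble, and any canonical ensemble $Z^{-1}\exp(-\sum\gamma_jF_j)$ in which $D^N$ concentrates at $D$. We do not study for which multipliers $\gamma_j$ such concentration takes place.

We now turn to the quench of [5]. Let $G$ be an $N\times N$ GOE matrix with limiting spectrum $[-2,2]$. On the phase space $\|s\|^2=N$, $\langle s,p\rangle=0$ consider
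$$
H_J=\tfrac12\|p\|^2-\tfrac J2\langle Gs,s\rangle .
$$
The initial point is drawn from the Gibbs measure of $H_{J_0}$ at temperature $T_0$, and it evolves under $H_J$. Here $J_0,J,T_0>0$ are arbitrary. This is (0.1) with $u=s/\sqrt N$ and $\Lambda=-JG$. We denote its state by $M_t^N$, and by $u_1$ the coordinate along the lowest eigenvector of $\Lambda$.

Let $\nu$ be the semicircle law on $K=[-2J,2J]$, and let $g(z)=\int(x-z)^{-1}d\nu$. For $\tau>0$ put
$$
e(\tau)=\begin{cases}-\tau-J^2/\tau,&\tau\ge J,\\-2J,&\tau\le J,\end{cases}\qquad q(\tau)=\Big(1-\frac\tau J\Big)_+,
$$
$$
dA_\tau=\frac{\tau\,d\nu}{x-e(\tau)}+q(\tau)\,\delta_{-2J},\qquad a_\tau(z)=\int\frac{dA_\tau}{x-z}=\frac{1-\tau g(z)}{e(\tau)-z}. \tag{0.9}
$$
Finally, set $\theta=T_0J/J_0$ and $q_*=\sqrt{q(\theta)q(T_0)}$.

**Theorem 0.3.** *For fixed $t$, $M^N_t\to M_t$ in probability, where $M=\operatorname{diag}(A_\theta,T_0\nu)$. This state satisfies (0.6), its measure $C_*$ is absolutely continuous, and*
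$$
x_0=e(T_0),\qquad \Big(\int\frac{dA_*}{x-z}\Big)^2=a_\theta(z)\,a_{T_0}(z). \tag{0.10}
$$
*Further, let $t_N$ be an independent random time, uniform on an interval $I_N$ with $|I_N|\to\infty$. Then:*

1. *$M^N_{t_N}\to M_*$ and $V(t_N)\to e(T_0)$ in probability.*
2. *Any fixed number of spins $\ell\mapsto s_i(t_N+\ell)$ converge, in finite-dimensional distributions, to independent centered stationary Gaussian processes with covariance $\Gamma(\ell)=\int\cos(\ell\sqrt{x-x_0})\,dA_*(x)$.*
3. *$u_1(t_N)^2\to q_*$ and $\langle u(t_N),u(0)\rangle\to\sqrt{q(\theta)\,q_*}$ in probability.*

The lines $T_0=J_0$ and $T_0=J$ divide the parameters into four regions, according to which of the two factors in (0.10) have a pole at $-2J$. These are the four phases of [2]. The overlap with the initial position survives exactly when $T_0<\min(J_0,J)$, and then it survives on all time scales.

Gaps in $K$ change the picture. Following Carleson, we call a closed set $K$ *homogeneous* if for some $\eta>0$ we have $|K\cap(x-\delta,x+\delta)|\ge\eta\delta$ whenever $x\in K$ and $0<\delta<1$.

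For a bounded continuous potential $W$, let $\psi_\pm$ be the solutions of $-\ddot\psi+W\psi=z\psi$ that are square integrable at $\pm\infty$. The Weyl functions are $m_\pm=\pm\dot\psi_\pm(0)/\psi_\pm(0)$. Let $\mathcal R(E)$ be the set of such $W$ whose spectrum on the line lies in $E$ and which are *reflectionless* on $E$, that is,
$$
m_+(x+i0)=-\overline{m_-(x+i0)}\quad\text{for almost every }x\in E.
$$
We give $\mathcal R(E)$ the topology of locally uniform convergence. If $E$ is homogeneous, the spectrum of each $W\in\mathcal R(E)$ is all of $E$.

**Theorem [16].** *Let $E=[x_0,\infty)\setminus\bigcup_j(\alpha_j,\beta_j)$ be homogeneous, with $\sum(\beta_j-\alpha_j)<\infty$. Then all potentials in $\mathcal R(E)$ are uniformly almost periodic. The set $\mathcal R(E)$ is homeomorphic to a torus with one circle for each gap, in such a way that the shift becomes a linear flow.*

Let $\gamma_E$ be the Martin function of $\mathbb C\setminus E$. For our sets it is harmonic off $E$, vanishes continuously on $E$, and equals $\operatorname{Re}\sqrt{-z}+o(1)$ at infinity. Let $w_E$ be holomorphic in $\mathbb C_+$ with $\operatorname{Re}w_E=-\gamma_E$.

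**Theorem 0.4.** *Let $K$ be a homogeneous compact set, and let $M\in\mathcal M(K)$ satisfy (0.6). Let $\mathcal A_D$ be the set of states in $\mathcal M_D$ whose function $V(\cdot)$ belongs to $\mathcal R(E)$.*

1. *$\mathcal A_D$ is a torus with a linear flow, and its dimension is the number of gaps of $E$. It consists exactly of the states in $\mathcal M_D$ that maximize the determinant of the density almost everywhere.*
2. *$d(M_t,\mathcal A_D)\to0$ as $t\to\pm\infty$. If $E$ has a gap, then $V(t)$ has no limit.*
3. *If (0.8) holds and $|I_N|\to\infty$, then*
$$
\frac1{|I_N|}\int_{I_N}d(M_t^N,\mathcal A_D)\,dt\to0,\qquad
\frac1{|I_N|}\int_{I_N}a^N_t(z)\,dt\to2\Delta(z)w_E'(z),\quad z\in\mathbb C_+ .
$$

So the mean occupation of the modes is still determined by the integrals, even if the frequencies on the torus are resonant. An example at the end shows that an arbitrarily small quench can open infinitely many gaps, and that (0.6) cannot be omitted from Theorem 0.1.

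## Time as the space variable

Given $V$, let $\Phi(t,z)$ be the transfer matrix:
$$
\dot\Phi=\begin{bmatrix}0&1\\V(t)-z&0\end{bmatrix}\Phi,\qquad\Phi(0,z)=1 .
$$
Put $h(M)=\int x\,dA+\int dC$, which is twice the energy.

**Lemma 1.1.** *Equation (0.1) defines a global flow on $\mathcal M(K)$ that preserves $h$, and*
$$
dM_t(x)=\Phi(t,x)\,dM(x)\,\Phi(t,x)^{\top}. \tag{1.1}
$$
*On each compact set $\{M\in\mathcal M(K):h(M)\le h_0\}$ the flow is continuous, and $V(\cdot)$ is uniformly bounded and depends continuously on $M$.*

*Proof.* Every $M$ is a state. Take the real space $L^2_{dM}$, let $\Lambda$ be multiplication by $x$, and let $u(0),\dot u(0)$ be the two constant basis vectors. This model embeds isometrically into any other realization of $M$ by $f\mapsto f_1(\Lambda)u(0)+f_2(\Lambda)\dot u(0)$. So the evolution depends only on $M$.

The differential equation in (0.1) has a unique local solution. The function $n=\|u\|^2-1$ satisfies $\ddot n=2Vn$ with zero initial data, so the constraints persist. Then $\dot h=2V\langle u,\dot u\rangle=0$, and the solution is global. For known $V$ the equation is linear, which gives (1.1).

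We have $V=2\int x\,dA_t-h$ and $\dot V=4\int x\,dB_t$. Both are bounded in terms of $K$ and $h_0$. Let $M^n\to M$, and let $W$ be a locally uniform limit of a subsequence of the $V^n$. The transfer matrices converge locally uniformly to that of $W$. Hence, in the model of $M$, the solution of $\ddot u=(W-\Lambda)u$ satisfies $W=\langle\Lambda u,u\rangle-\|\dot u\|^2$. By uniqueness $W=V$, and continuity of the flow follows from (1.1). ∎

**Lemma 1.2.** *The function $D$ is conserved, $D(z)=z^{-1}+hz^{-2}+\dots$ at infinity, and $D(z)\notin[0,\infty)$ for $z\in\mathbb C_+$.*

*Proof.* By (1.1), $\dot A=2B$, $\dot B=C+(V-x)A$ and $\dot C=2(V-x)B$. Divide by $x-z$, integrate, and use $\int dA=1$, $\int dB=0$. We get
$$
\dot a=2b,\qquad\dot b=c+(V-z)a,\qquad\dot c=2(V-z)b. \tag{1.2}
$$
So $ac-b^2$ is constant in time. The expansion follows from (0.3).

In $\mathbb C_+$ we have $\operatorname{Im}a>0$ and $\operatorname{Im}L\ge0$. For $v=(-b/a,1)^\top$ we have $v^*Lv=D/a$, so $\operatorname{Im}(D/a)\ge0$. Either this imaginary part is positive, or $D/a$ is identically equal to its value $-1$ at infinity. Therefore $\arg a+\arg(D/a)\in(0,2\pi)$. ∎

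We now regard $V(t)$ as the potential of the operator $-d^2/dt^2+V$. Its Weyl matrix is
$$
R=-\frac1{m_++m_-}\begin{bmatrix}1&\frac12(m_+-m_-)\\ \frac12(m_+-m_-)&-m_+m_-\end{bmatrix}.
$$
Recall that $\operatorname{Im}R\ge0$ in $\mathbb C_+$, that $\det R=-1/4$, and that the spectrum is the support of the measure representing $R$.

**Lemma 1.3.** *For every state,*
$$
m_\pm=\frac{\pm b-\Delta}{a},\qquad L=2\Delta R. \tag{1.3}
$$

*Proof.* Let $z=-\kappa^2$ with $\kappa$ large, and put $\mu_\pm(t)=(b_t\mp\Delta)/a_t$. From (1.2) and $ac=b^2-\Delta^2$ we obtain $\dot\mu_\pm=V-z-\mu_\pm^2$. Uniformly in $t$,
$$
a_t=\kappa^{-2}+O(\kappa^{-4}),\qquad b_t=O(\kappa^{-4}),\qquad\Delta=\kappa^{-1}+O(\kappa^{-3}).
$$
Hence $\mu_\pm=\mp\kappa+O(\kappa^{-1})$. So $\exp\int_0^t\mu_\pm$ solves the Schrödinger equation and decays exponentially at $\pm\infty$. This proves the first formula for such $z$, and then in $\mathbb C_+$ by analytic continuation. The second formula follows from the first. ∎

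**Lemma 1.4.** *The set $E$ has the form $[x_0,\infty)\setminus\bigcup_j(\alpha_j,\beta_j)$, where the intervals lie in distinct bounded components of $\mathbb R\setminus K$. If $K$ is homogeneous, then so is $E$. The spectrum of $-d^2/dt^2+V$ on the line, and its essential spectrum on a half-line, lie in $E$.*

*Proof.* On each component of $\mathbb R\setminus K$ the matrix $L(x)$ is real and nondecreasing, and so are its eigenvalues $\lambda_1\le\lambda_2$. Thus the set $\{D<0\}=\{\lambda_1<0<\lambda_2\}$ meets the component in an interval, possibly empty. To the right of $K$ we have $L\le0$, so $D\ge0$. Near $-\infty$ we have $D<0$. This gives the form of $E$.

Every $x\in E\setminus K$ is joined to some $y\in K$ by a segment inside $E$. If $|x-y|\ge\delta/2$, this segment gives $|E\cap(x-\delta,x+\delta)|\ge\delta/2$. Otherwise $(x-\delta,x+\delta)$ contains $(y-\delta/2,y+\delta/2)$. So homogeneity passes from $K$ to $E$.

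On $\mathbb R\setminus E$ the function $\Delta$ is analytic and positive. By (1.3), $R$ is real analytic there, and $m_\pm$ are real and meromorphic. ∎

The next identity links the integrals, the entropy and the reflection coefficient
$$
r(x)=\frac{m_++\overline{m_-}}{m_++m_-}(x+i0).
$$

**Lemma 1.5.** *For almost every real $x$,*
$$
\pi^2\det M'(x)+|D(x+i0)|\,|r(x)|^2=(\operatorname{Re}\Delta(x+i0))^2. \tag{1.4}
$$
*Consequently $r=0$ almost everywhere on $E\setminus K$. If (0.6) holds, then $\operatorname{Im}m_\pm(x+i0)>0$ almost everywhere on $E$.*

*Proof.* Almost everywhere the boundary values of $L$ are finite, those of $a$ and $\Delta$ are nonzero, and $\operatorname{Im}L=\pi M'$. Write $b=ap$ and $\Delta=af$. Then $c=a(p^2-f^2)$ and $m_\pm=\pm p-f$, so
$$
|D||r|^2=|a|^2\{(\operatorname{Im}p)^2+(\operatorname{Re}f)^2\}.
$$
On the other hand,
$$
\det\operatorname{Im}L=\operatorname{Im}a\,\operatorname{Im}(ap^2)-(\operatorname{Im}ap)^2-\operatorname{Im}a\,\operatorname{Im}(af^2).
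$$
Now (1.4) follows from two identities valid for all complex numbers:
$$
\operatorname{Im}a\,\operatorname{Im}(ap^2)=(\operatorname{Im}ap)^2-|a|^2(\operatorname{Im}p)^2,\qquad
-\operatorname{Im}a\,\operatorname{Im}(af^2)=(\operatorname{Re}af)^2-|a|^2(\operatorname{Re}f)^2 .
$$

Almost everywhere on $E\setminus K$ we have $D>0$, so $\operatorname{Re}\Delta=0$ and $r=0$. Condition (0.6) says that $\Delta$ is not real almost everywhere on $K$. There (1.4) gives $|r|\le\operatorname{Re}\Delta/|\Delta|<1$. It remains to note that
$$
1-|r|^2=\frac{4\operatorname{Im}m_+\operatorname{Im}m_-}{|m_++m_-|^2}.\qquad∎
$$

## From the integrals of motion to the final state

We need the following result. It builds on Breimesser–Pearson [3] and extends Denisov's theorem [7].

**Theorem [15, Sect. 4].** *Let $V$ be bounded and continuous, and let $V(t_n+\cdot)\to W$ locally uniformly for some $t_n\to+\infty$. Then $W$ is reflectionless on $\{x:\operatorname{Im}m_+(x+i0;V)>0\}$. The spectrum of $W$ on the line lies in the essential spectrum of $V$ on $(0,\infty)$. Moreover, $\mathcal R([x_0,\infty))$ consists of the constant $x_0$ alone.*

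**Proposition 2.1.** *Let $K$ be homogeneous, let $D$ satisfy (0.6), and let $M\in\mathcal M_D$. Then all limit points of $M_t$ as $t\to\pm\infty$ lie in $\mathcal A_D$. Further, $\pi^2\det M'\le(\operatorname{Re}\Delta)^2$ almost everywhere, and equality holds almost everywhere on $K$ if and only if $M\in\mathcal A_D$.*

*Proof.* Since $D$ determines $h$, the set $\mathcal M_D$ is compact, and it is invariant. Let $M_{t_n}\to\tilde M$ with $t_n\to+\infty$. By Lemma 1.1, $V(t_n+\cdot)$ converges locally uniformly to the potential of $\tilde M$. By Lemmas 1.4 and 1.5 and the theorem above, this potential belongs to $\mathcal R(E)$.

The change $B\mapsto-B$ reverses time and preserves $D$ and $\mathcal A_D$. This covers $t\to-\infty$.

The inequality is contained in (1.4). Equality means that $r=0$ almost everywhere on $K$. By Lemmas 1.4 and 1.5, this is equivalent to $V\in\mathcal R(E)$. ∎

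*Proof of Theorem 0.1, statements 1 and 3.* Here $E=[x_0,\infty)$. The set $\mathcal A_D$ is nonempty, because it contains the limit points of $M_t$. Any state in it has $V\equiv x_0$, and so $m_\pm=-\sqrt{x_0-z}$. By (1.3), its matrix $L$ has the entries
$$
a_*=\frac{\Delta}{\sqrt{x_0-z}},\qquad b_*=0,\qquad c_*=(z-x_0)a_*=-1+\int\frac{(x-x_0)\,dA_*}{x-z}.
$$
Thus $\mathcal A_D$ is the single point (0.7), and both statements follow from Proposition 2.1. ∎

The passage to finite systems uses the fact that (0.6) is a condition on $D$ alone.

**Lemma 2.1.** *Let $K$ be homogeneous, and assume (0.6), (0.8) and $|I_N|\to\infty$. Let $P_N$ be the law of $M_t^N$ for $t$ uniform on $I_N$. Then the sequence $P_N$ is precompact. Each of its limit points is invariant under the flow and is carried by the closure of $\mathcal A_D$.*

*Proof.* By (0.8) and Lemma 1.2 the numbers $h(M^N)$ converge. So all the orbits lie in one compact invariant set $X=\{M\in\mathcal M(K'):h\le h_0\}$, where $K'$ is a large interval.

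Let $P$ be a limit point of $P_N$. For $f\in C(X)$ and real $\ell$,
$$
\Big|\int f(M_\ell)\,dP_N-\int f(M)\,dP_N\Big|\le\frac{2|\ell|\max|f|}{|I_N|}.
$$
The function $M\mapsto f(M_\ell)$ is continuous, so $P$ is invariant.

The support of a state and its function $D$ are conserved. Hence, by (0.8), every limit point of every sequence $M^N_{t_N}$ lies in $\mathcal M_D$. Therefore $P(\mathcal M_D)=1$. By invariance, Proposition 2.1 and dominated convergence,
$$
\int d(M,\mathcal A_D)\,dP=\lim_{t\to\infty}\int d(M_t,\mathcal A_D)\,dP=0.\qquad∎
$$

*Proof of Theorem 0.2 and Corollary 0.1.* For an interval, Lemma 2.1 gives $P_N\to\delta_{M_*}$. This is the theorem.

Now let the $M^N$ be random, with (0.8) valid in probability. Realize them on one probability space. Every subsequence has a further subsequence along which (0.8) holds almost surely. Since $d$ is bounded,
$$
\mathbb E\,\frac1{|I_N|}\int_{I_N}d(M_t^N,M_*)\,dt\to0. \tag{2.1}
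$$
If the laws are invariant, the left side equals $\mathbb E\,d(M^N,M_*)$. ∎

## Energies of individual modes

Weak convergence averages over neighbouring modes. To remove this averaging, we bound both the energy of a solution and its reciprocal from above. The next lemma is a continuous counterpart of results of Máté, Nevai and Totik on orthogonal polynomials [13].

For $m\in\mathbb C_+$ define a quadratic form on $\mathbb R^2$ by $Q_m(v)=|v_2-mv_1|^2/\operatorname{Im}m$. For $x>x_0$ put $\omega=\sqrt{x-x_0}$. Let $y(t,z)$ solve $-\ddot y+Vy=zy$ with initial data $v$, and put
$$
Q^t(v)=Q_{i\omega}(\Phi(t,x)v)=\omega\,y(t,x)^2+\omega^{-1}\dot y(t,x)^2 .
$$

**Lemma 3.1.** *Let $V$ be continuous with $V(t)\to x_0$ as $t\to+\infty$. Suppose that $\operatorname{Im}m_+(x+i0)>0$ for almost every $x>x_0$. Then $Q^t\to Q_{m_+(x+i0)}$ in measure on compact subsets of $(x_0,\infty)$.*

*Proof.* It suffices to consider a fixed unit vector $v$. Put
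$$
n(m)=\frac{v_1+v_2m}{v_2-v_1m},\qquad\text{so that}\quad\operatorname{Im}n(m)=\frac1{Q_m(v)} .
$$
Let $\rho$ be the measure representing the Herglotz function $n(m_+)$. Then $\rho'>0$ almost everywhere on $(x_0,\infty)$. We must show that $f_t=\pi\rho'\,Q^t(v)$ tends to $1$ in measure. Fix a compact interval $I\subset(x_0,\infty)$ and a continuous function $\varphi>0$ on $I$.

First we bound $f_t$. Let $\tilde y$ be the solution with initial data $(v_2,-v_1)$. Then $\psi=\tilde y+n(m_+)y$ is the Weyl solution, and $\psi\dot y-\dot\psi y=1$. At time $t>0$, put $n_+=\dot\psi/\psi$ and $n_-=-\dot y/y$. These are Herglotz functions of $z$, and so are
$$
y\psi=-\frac1{n_++n_-},\qquad\dot y\dot\psi=\frac{n_+n_-}{n_++n_-}.
$$
The last two have representing measures $y^2d\rho$ and $\dot y^2d\rho$, because $y$ and $\tilde y$ are real entire functions of $z$.

The values $n_+$ and $n_-$ lie in the Weyl discs of $[t,t+\ell]$ and $[t-\ell,t]$. As $t\to\infty$ these discs converge to those of the constant potential $x_0$, which shrink to a point as $\ell\to\infty$. So $n_\pm\to-\sqrt{x_0-z}$. Consequently $y^2d\rho\to dx/(2\pi\omega)$ and $\dot y^2d\rho\to\omega\,dx/(2\pi)$ vaguely on $(x_0,\infty)$. Dropping the singular part $\rho_s$, we obtain
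$$
\limsup_{t\to\infty}\int_I\varphi f_t\,dx\le\int_I\varphi\,dx. \tag{3.1}
$$

Next we bound $1/f_t$. Let $m^t$ be the Weyl function of the potential equal to $V$ on $[0,t]$ and to $x_0$ afterwards. For $x>x_0$ the vector $\Phi(t,x)(1,m^t)^\top$ is proportional to $(1,i\omega)^\top$. Since $\Phi\in SL(2,\mathbb R)$, this gives $Q^t=Q_{m^t}$. So the measure of $n(m^t)$ has density $\rho'/f_t$ on $I$. Since $m^t\to m_+$ in $\mathbb C_+$, these measures converge vaguely to $\rho$. Hence
$$
\limsup_{t\to\infty}\int_I\frac{\rho'}{\varphi f_t}\,dx\le\int_I\frac{d\rho}{\varphi}. \tag{3.2}
$$

Put $X=\varphi/\sqrt{\rho'}$ and $\chi(X)=X+X^{-1}-2$. Adding (3.1) and (3.2), we get
$$
\limsup_{t\to\infty}\int_I\chi(Xf_t)\sqrt{\rho'}\,dx\le\int_I\chi(X)\sqrt{\rho'}\,dx+\int_I\frac{d\rho_s}{\varphi}=:\epsilon(\varphi).
$$
Since $\chi(X)\ge\log^2X$, the triangle inequality gives
$$
\limsup_{t\to\infty}\int_I(\log f_t)^2\sqrt{\rho'}\,dx\le4\epsilon(\varphi).
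$$

It remains to see that $\inf\epsilon(\varphi)=0$. Let $\varphi_k$ equal $k$ on a Lebesgue null set carrying $\rho_s$, and equal $\sqrt{\rho'}$ truncated to $[1/k,k]$ elsewhere. By dominated convergence $\epsilon(\varphi_k)\to0$. Each $\varphi_k$ is a limit, almost everywhere for $dx+d\rho_s$, of continuous functions with values in $[1/k,k]$. The lemma is proved. ∎

*Proof of Theorem 0.1, statement 2.* By time reversal it suffices to let $t\to+\infty$. Lemma 3.1 applies, by statement 1 and Lemma 1.5. Identify quadratic forms with their matrices. By (1.1), $\mathcal E_t=\frac\omega2\operatorname{tr}(Q^tM')$.

Put $\zeta=(-m_+,1)^\top$. By (1.3), $L\zeta=\Delta\,(1,m_+)^\top$, so $\zeta^*L\zeta=2i\Delta\operatorname{Im}m_+$. Therefore, in measure on $K$,
$$
\mathcal E_t\to\frac\omega2\operatorname{tr}(Q_{m_+}M')=\frac{\omega}{2\pi}\,\frac{\operatorname{Im}(\zeta^*L\zeta)}{\operatorname{Im}m_+}=\frac\omega\pi\operatorname{Re}\Delta .
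$$
The right side is $C_*'$, because $c_*(x+i0)=i\omega\Delta$.

By dominated convergence $\int(C_*'-\mathcal E_t)_+\,dx\to0$. By statement 1, $\limsup\int\mathcal E_t\,dx\le\int dC_*$. If $C_*$ is absolutely continuous, these two facts give convergence in $L^1$. ∎

## The spherical spin glass

In this section random quantities converge in probability. Let $x_1<\dots<x_N$ be the eigenvalues of $\Lambda=-JG$, and put
$$
\epsilon_k=\frac1{N(x_k-x_1)},\qquad k\ge2.
$$
We use the following facts about the GOE:
$$
\frac1N\sum_k\delta_{x_k}\to\nu,\qquad x_1\to-2J,\qquad x_N\to2J,\qquad\sum_{k\ge2}\epsilon_k\to\frac1J. \tag{4.1}
$$
The first three are classical. The last is proved, with fluctuations of order $N^{-1/3}$, by Landon and Sosoe [12].

Since $\int(x+2J)^{-1}d\nu=1/J$, it follows from (4.1) that $\sum\epsilon_k\delta_{x_k}$ converges to $(x+2J)^{-1}d\nu$. This measure has no atoms, so
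$$
\epsilon_2=\max_k\epsilon_k\to0. \tag{4.2}
$$

Under the initial Gibbs measure, $u$ has density proportional to $\exp(-N\langle\Lambda u,u\rangle/2\theta)$ on the unit sphere. The velocity is
$$
\dot u=\sqrt{T_0/N}\,\big(\xi-\langle\xi,u\rangle u\big), \tag{4.3}
$$
where $\xi$ is an independent standard Gaussian vector. The statics of this model go back to [11]. We prove what we need.

**Lemma 4.1.** *At time zero, $M^N\to\operatorname{diag}(A_\theta,T_0\nu)$. If $\theta<J$, then also $u_1^2\to q(\theta)$ and $F_1\to q(\theta)(1-T_0/J)$.*

*Proof.* Passing to subsequences, we may condition on matrices satisfying (4.1). By (4.3), $C^N\to T_0\nu$ and $B^N\to0$.

Divide the line into finitely many intervals of $\nu$-measures $\nu_i>0$. For $u$ uniform on the sphere, their $A^N$-measures $p_i$ have a Dirichlet density proportional to $\prod p_i^{N_i/2-1}$, where $N_i/N\to\nu_i$. So they obey a large deviation principle with speed $N/2$ and rate $\sum\nu_i\log(\nu_i/p_i)$. Refining the partition, we obtain the principle for $A^N$. Its rate at a probability measure $A=f\nu+A_s$ on $K$, with $A_s$ singular to $\nu$, is $-\int\log f\,d\nu$.

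By Varadhan's lemma, under the Gibbs measure $A^N$ concentrates on the minimizers of
$$
\int\Big(\frac{(x-e(\theta))f}{\theta}-\log f\Big)d\nu+\frac1\theta\int(x-e(\theta))\,dA_s .
$$
The first integrand is minimal only at $f=\theta/(x-e(\theta))$. The last term is nonnegative and vanishes only if $A_s$ is carried by $\{e(\theta)\}$. Since $g(e(\theta))=1/\max(\theta,J)$, exactly one probability measure has both properties, namely $A_\theta$.

Now let $\theta<J$, and put $S=\sum_{k\ge2}u_k^2$. The law of $(u_2,\dots,u_N)$ has density proportional to $\mathbf 1_{S<1}(1-S)^{-1/2}$ with respect to independent centered Gaussians of variances $\theta\epsilon_k$. Write $\mathbb E_0$ for the Gaussian expectation. By (4.1) and (4.2), $S\to\theta/J$ under the Gaussian law.

We show that the singular weight does not change this limit. Fix $\sigma\in(\theta/J,1)$, and put $\lambda=\delta/(\theta\epsilon_2)$ with a small $\delta>0$. Then
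$$
\log\mathbb E_0e^{\lambda S}\le\frac{\lambda\,\mathbb E_0S}{1-2\delta}.
$$
After tilting by $e^{\lambda S}$ the coordinates remain independent Gaussians, and the density of $u_2$ is at most $(2\pi\theta\epsilon_2)^{-1/2}$. Integrate over $u_2$ first, using $\int_{y^2<\beta}(\beta-y^2)^{-1/2}dy=\pi$. This gives
$$
\mathbb E_0\big[(1-S)^{-1/2};\ \sigma<S<1\big]\le\sqrt{\frac{\pi}{2\theta\epsilon_2}}\ \exp\Big\{-\frac{\delta}{\theta\epsilon_2}\Big(\sigma-\frac{\mathbb E_0S}{1-2\delta}\Big)\Big\}.
$$
For small $\delta$ the right side tends to zero, by (4.2). On $\{S\le\sigma\}$ the weight lies between two positive constants. So $S\to\theta/J$ under the Gibbs measure as well, that is, $u_1^2\to q(\theta)$.

Finally, by (0.4) and (4.3),
$$
F_1=u_1^2-T_0\sum_{k\ge2}\epsilon_k(u_1\xi_k-u_k\xi_1)^2 .
$$
Here $\sum\epsilon_k\xi_k^2\to1/J$ and $\sum\epsilon_ku_k^2\xi_1^2\le\epsilon_2\xi_1^2\to0$. This gives the limit of $F_1$. ∎

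*Proof of Theorem 0.3.* Convergence at fixed $t$ follows from Lemmas 4.1 and 1.1. For the limiting state $b=0$ and $c=T_0g-1$, so
$$
D=\frac{(1-\theta g)(1-T_0g)}{z-e(\theta)}=(z-e(T_0))\,a_\theta\,a_{T_0}. \tag{4.4}
$$
On $K$ the numerator has imaginary part
$$
\operatorname{Im}g\cdot(2\theta T_0\operatorname{Re}g-\theta-T_0). \tag{4.5}
$$
Inside $K$ we have $\operatorname{Im}g>0$ and $\operatorname{Re}g=-x/2J^2$. So (4.5) vanishes at no more than one interior point, and (0.6) holds.

The functions $a_\tau$ are positive to the left of $K$. Hence $x_0=e(T_0)$, and (0.7) becomes (0.10). The function $a_*$ is continuous up to $\mathbb R\setminus\{-2J\}$. So $A_*$ is absolutely continuous, apart from an atom of mass $q_*$ at $-2J$. If $q_*>0$, then $x_0=-2J$. It follows that $C_*$ is absolutely continuous and, by the Riemann–Lebesgue lemma,
$$
\Gamma(\ell)\to q_*,\qquad\ell\to\infty. \tag{4.6}
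$$

By Lemma 4.1 and (4.1), condition (0.8) holds in probability. So statement 1 follows from (2.1).

The overlap $\langle u(\ell),u(0)\rangle=\int\Phi_{11}(\ell,x)\,dA+\int\Phi_{12}(\ell,x)\,dB$ is a continuous function of the state. At $M_*$ it equals $\Gamma(\ell)$. The time $t_N+\ell'$ is again uniform on a long interval, so statement 1 gives
$$
\langle u(t_N+\ell),u(t_N+\ell')\rangle\to\Gamma(\ell-\ell'). \tag{4.7}
$$
The law of the trajectory is invariant under $O(N)$, so we may rotate it by an independent Haar matrix. A fixed corner of that matrix, multiplied by $\sqrt N$, converges in law to a matrix of independent standard Gaussians. Together with (4.7) this proves statement 2.

We turn to statement 3. Weak convergence gives $u_1(t_N)^2\le q_*+o(1)$. For the opposite bound we may assume $q_*>0$, so that $\theta,T_0<J$. Then $F_1\to q_*^2$ by Lemma 4.1. By (0.4), $u_1(t)^2\ge F_1$ for all $t$. So, with probability tending to one, $u_1$ never changes sign.

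Put $\varphi_\delta(x)=(|x+2J|+\delta)^{-1}$. If $x_1\ge-2J-\delta$, then $\varphi_\delta(x_k)\le(x_k-x_1)^{-1}$ for $k\ge2$. So at every time
$$
F_1\le u_1^2-\sum_{k\ge1}\varphi_\delta(x_k)(u_1\dot u_k-u_k\dot u_1)^2
\le u_1^2\Big(1-\int\varphi_\delta\,dC^N_t\Big)+2u_1\dot u_1\int\varphi_\delta\,dB^N_t .
$$
Take $t=t_N$. Since $\dot u_1$ is bounded in terms of the energy, we obtain
$$
q_*^2\le u_1(t_N)^2\Big(1-\int\varphi_\delta\,dC_*\Big)+o(1).
$$
Here $dC_*=(x+2J)\,dA_*$, so the bracket tends to $q_*$ as $\delta\to0$. Hence $u_1(t_N)^2\to q_*$.

In all cases, whether or not $q_*=0$, we now have
$$
u_1(t_N)u_1(0)\to\sqrt{q(\theta)q_*},\qquad u_1(t_N+\ell)\,u_1(t_N+\ell')\to q_* .
$$
It remains to show that the other modes do not contribute to the overlap with $u(0)$. Let $v_i$ be the vector $u(t_N+i)$ with its first eigencomponent removed. By (4.7), $\langle v_i,v_j\rangle\to\Gamma(i-j)-q_*$. Bounding the norm of the Gram matrix by its largest absolute row sum, we have
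$$
\sum_{i=0}^{n-1}\langle v_i,u(0)\rangle^2\le\max_i\sum_{j=0}^{n-1}|\langle v_i,v_j\rangle| .
$$
The expectations of the terms on the left differ from each other by at most $n/|I_N|$. Therefore
$$
\limsup_{N\to\infty}\mathbb E\,\langle v_0,u(0)\rangle^2\le\frac2n\sum_{\ell=0}^{n-1}|\Gamma(\ell)-q_*| .
$$
By (4.6) the right side tends to zero as $n\to\infty$. The theorem is proved. ∎

## Persistent oscillations on homogeneous sets

Let $K$ be homogeneous, and let $D$ belong to a state in $\mathcal M(K)$. By Lemma 1.4, Theorem [16] applies to $E$. We first show that every point of the torus $\mathcal R(E)$ occurs.

**Lemma 5.1.** *The map $M\mapsto V(\cdot)$ is a homeomorphism of $\mathcal A_D$ onto $\mathcal R(E)$.*

*Proof.* The map is injective by (1.3). Let $W\in\mathcal R(E)$ have Weyl matrix $R$, and put $L=2\Delta R$. We check that $L$ has the form (0.3).

For a real vector $v\ne0$ consider the Herglotz function $f=v^\top Rv$. Its boundary argument is $\pi/2$ almost everywhere on $E$, because $W$ is reflectionless. Off $E$ it is $0$ or $\pi$. The argument of $\Delta$ lies in $[-\pi/2,\pi/2]$ and vanishes on $\mathbb R\setminus E$. So the bounded harmonic function $\arg f+\arg\Delta$ has boundary values in $[0,\pi]$. Hence $\operatorname{Im}L\ge0$ in $\mathbb C_+$.

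Next we locate the measure of $\Delta f$. On $\mathbb R\setminus E$ both factors are real and analytic. On an open interval in $E\setminus K$ both are continuous up to the boundary and purely imaginary; for $f$ this follows from the exponential Herglotz representation. The remaining points of $\mathbb R\setminus K$ are isolated zeros of $D$. At such a point $\Delta\to0$ and $f=O(1/\operatorname{Im}z)$, so there is no atom. Thus the measure of $L$ is supported on $K$.

At $z=-\kappa^2\to-\infty$ we have $m_\pm=-\kappa+o(1)$ and $\Delta\sim1/\kappa$. Hence $a\sim\kappa^{-2}$, $b=o(\kappa^{-2})$ and $c\to-1$. So $L$ is given by (0.3) for some $M\in\mathcal M(K)$, and $\det L=-\Delta^2=D$.

By (1.3), the potential of $M$ has the same Weyl functions as $W$. By the Borg–Marchenko theorem it equals $W$. Finally, $R$ depends continuously on $W$. So $W\mapsto M$ is a continuous bijection of the compact set $\mathcal R(E)$ onto $\mathcal A_D$. ∎

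**Lemma 5.2.** *For every $M\in\mathcal A_D$ and $z\in\mathbb C_+$, the time mean of $a_t(z)$ equals $2\Delta(z)w_E'(z)$.*

*Proof.* The potential $V$ is almost periodic. By (1.3), its diagonal Green function is $a_t/2\Delta$. Let $w(z)$ be the time mean of $-\Delta/a_t$. By Johnson and Moser [10], the mean of the diagonal Green function is $w'$, and $\gamma=-\operatorname{Re}w$ is the Lyapunov exponent. So it suffices to show that $\gamma=\gamma_E$.

The Lyapunov exponent is nonnegative and subharmonic in $\mathbb C$, symmetric under conjugation, and harmonic off $E$. By the Ishii–Pastur theorem it vanishes almost everywhere on $E$, since the hull of $V$ lies in $\mathcal R(E)$. See [4] for these facts.

By homogeneity, the zero set of $\gamma$ has positive lower density on the line at each point of $E$. By Wiener's criterion it is not thin at such a point. Hence $\gamma=0$ everywhere on $E$. Being nonnegative and upper semicontinuous, $\gamma$ is continuous at these points.

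At infinity $1/a_t=-z+O(1)$, uniformly in $t$. So $w=-\sqrt{-z}+O(|z|^{-1/2})$. By the maximum principle these properties determine $\gamma$, and $\gamma=\gamma_E$. ∎

*Proof of Theorem 0.4.* Statement 1 follows from Lemma 5.1, Theorem [16] and Proposition 2.1.

The convergence in statement 2 is part of Proposition 2.1. If $V(t)$ had a limit, then $\mathcal R(E)$ would contain a constant, and $E$ would be a half-line.

The first relation in statement 3 follows from Lemma 2.1. For the second, let $P$ be a limit point of the measures $P_N$ of that lemma. It is invariant and is carried by the compact set $\mathcal A_D$. So $\int a(z)\,dP$ equals the integral of the time mean of $a_t(z)$. By Lemma 5.2 this is $2\Delta(z)w_E'(z)$, for every such $P$. ∎

**Example.** Let $\nu$ be normalized Lebesgue measure on a homogeneous compact set $K$, and let $g$ be its Stieltjes transform. By homogeneity, $g$ increases from $0$ to $+\infty$ to the left of $K$, and from $-\infty$ to $+\infty$ in each gap of $K$.

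Given $\theta,T_0>0$, choose $e<\min K$ with $\theta g(e)=1$, and put
$$
dM=\operatorname{diag}\Big(\frac{\theta\,d\nu}{x-e},\ T_0\,d\nu\Big).
$$
For $\theta=T_0$ this is the stationary thermal state, and $\theta\ne T_0$ describes a quench. As in (4.4),
$$
D=\frac{(1-\theta g)(1-T_0g)}{z-e}.
$$
By (4.5), condition (0.6) holds unless $2\operatorname{Re}g=\theta^{-1}+T_0^{-1}$ on a subset of $K$ of positive measure. For fixed $T_0$ this excludes at most countably many values of $\theta$.

For any other $\theta\ne T_0$, every gap of $K$ contains a gap of $E$, namely the interval on which $g$ lies between $1/\theta$ and $1/T_0$. So $V(t)$ oscillates forever, however small the quench. If $K$ is a Cantor set, the attracting torus has infinite dimension. Regarded as a state on the convex hull of $K$, the same $M$ shows that Theorem 0.1 is false without (0.6).
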